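\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\D}{\mathcal D}
\newcommand{\sa}{\mathcal S_A}
\newcommand{\rc}{\mathcal R_C}
\newcommand{\oc}{\tilde\Omega_C}

\begin{document}
\title[Encoding of cycles in solenoids]{A SHORT PROOF OF THE ENCODING THEOREM FOR ITERATED FUNCTION SYSTEMS IN SOLENOIDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an expansive integer matrix $A$, a complete digit set $\D$, and a simple cycle of length $p$ for the associated affine Iterated Function System (IFS). Dutkay, Jorgensen and Picioroaga showed that the solenoid of $A$ determines an explicit bijection between $\bz^d\times\bz_p$ and a set of eventually periodic words in $\D$. We give a short proof of their theorem, with both the encoding and the decoding formula (Theorem \ref{thmain}). The identity in the solenoid is equivalent to a congruence along one orbit of the IFS. That orbit is finite, and everything is read off from it. No auxiliary results are needed, and the proof applies to every periodic orbit on the torus.

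The symbolic model for super-wavelet representations follows as a corollary.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be an expansive $d\times d$ integer matrix, let $B=A^T$, and let $\D$ contain one vector from each class of $\bz^d/B\bz^d$. The solenoid $\sa$ is the space of backward orbits for the map that $B$ induces on the $d$-torus. Such an orbit can be described by a starting point $x\in\br^d$ and an infinite word $\omega$ in the digits $l\in\D$; the word says which branch $\tau_l(x)=B^{-1}(x+l)$ to take at each step. If the orbit approaches a periodic orbit of period $p$, it can also be described by a vector in $\br^d$ and a phase in $\bz_p$.

The main theorem of Dutkay, Jorgensen and Picioroaga \cite[Theorem 6.15]{DJP09} is the dictionary between these two descriptions. It identifies the words that occur and gives formulas in both directions. With it they realize the super-wavelet representations of \cite{BDP05} on a symbolic space. Our purpose is to give a simpler proof of this theorem.

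{\bf Motivation from arithmetic: repeating expansions.} Positional systems with unusual bases and digits were popularized by Knuth \cite[Section 4.1]{Knu97}. The model for the theorem is a familiar fact about the most ordinary of them. The $2$-adic digits of a fraction with odd denominator eventually repeat, because repeated division by $2$ passes through only finitely many fractions; and the repeating word determines the fraction (see \cite{Con}). We show that the theorem on the solenoid takes no more work than this.

The point is to choose the right orbit. Let $\theta_0,\dots,\theta_{p-1}\in\br^d$ represent the periodic orbit, and let $(k,j)\in\bz^d\times\bz_p$ be the pair to be encoded. The defining identity in $\sa$ involves a variable $x$, but $x$ cancels. What remains says that the word $\omega$ moves the single point $\theta_j-k$ within the discrete set $\bigcup_h(\theta_h+\bz^d)$. This orbit is bounded, hence finite. Finiteness gives both the periodicity of the word and the decoding formula.

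Section \ref{secifs} discusses earlier work, and section \ref{secdef} fixes the notation. Section \ref{secenc} contains the theorem and its proof, followed by the application to representations and two examples.

\section{Iterated Function Systems and division with remainder}\label{secifs}

Attractors of IFSs go back to Hutchinson \cite{Hut81}, and their discrete, expanding counterparts were studied by Strichartz \cite{Str98}. Bratteli and Jorgensen \cite{BrJo99} analyzed division with remainder by a matrix on $\bz^d$, together with its coding map and its periodic points. This is the arithmetic behind the case $C=\{0\}$ of the theorem. The pigeonhole argument for eventual periodicity is standard in the theory of number systems; see \cite{BrJo99,Vin93}, or \cite[Lemma 7.2.11]{Mac26} for a recent account. We use it too, and claim no novelty for it. The dyadic encoding reappears in \cite{DHPS08}, and a related encoding for the extreme cycles of a Hadamard pair is in \cite[Section 3]{DuJo12}.

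The only proof of the full theorem that we know is the original one. (Our references to \cite{DJP09} follow the numbering of the arXiv version.) It starts with a separate study of the division map $\rc$ in \cite[Proposition 6.14]{DJP09}, where the periodic points of $\rc$ are matched with cycles of the IFS and invariant balls are built for an adapted norm. Three further inductions then verify the identity in $\sa$, show that the word is unique, and check the decoding formula digit by digit. Finally, uniqueness of $(k,j)$ is obtained from a limit in the torus and the embedding of $\br^d$ in $\sa$ \cite[Proposition 4.1]{DJP09}.

The statement, the map $\rc$ and the two formulas below are those of \cite{DJP09}. What we add is a shorter route to them. Instead of writing down the formulas and verifying them, we replace the identity in $\sa$ by the equivalent condition \eqref{eqorbit} and derive the formulas from it. Existence and uniqueness of the word then come together, and one line gives both the decoding formula and the uniqueness of $(k,j)$. Neither of the two propositions is needed, and the solenoid plays no part after the first step.

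\section{Definitions and notations}\label{secdef}

Throughout, $\bn=\{0,1,2,\dots\}$, and $\equiv$ denotes congruence modulo $\bz^d$. The matrix $A$ has integer entries and is {\it expansive}: its eigenvalues lie outside the closed unit disk. With $B:=A^T$, the spectral radius formula gives
\begin{equation}\label{eqsum}
\sum_{n\geq0}\|B^{-n}\|<\infty.
\end{equation}
The set $\D\subset\bz^d$ is a complete set of representatives for $\bz^d/B\bz^d$.

\subsection{Words and cycles}
Put $\tau_l(x):=B^{-1}(x+l)$ for $l\in\D$. The attractor of these maps is
$$X=X(A^T,\D):=\Big\{\sum_{s\geq1}B^{-s}l_s\,\Big|\,l_s\in\D\Big\},$$
and $\tau_l(X)\subset X$. For a finite word $v=v_0\dots v_{n-1}$ in $\D$, let $\tau_v:=\tau_{v_{n-1}}\circ\dots\circ\tau_{v_0}$, so that
\begin{equation}\label{eqtau}
\tau_v(x)=B^{-n}(x+v_0+Bv_1+\dots+B^{n-1}v_{n-1}).
\end{equation}
Let $\Omega:=\D^{\bn}$, and write $\underline m$ for the infinite word $mmm\dots$.

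\begin{definition}
For a nonempty word $m=m_0\dots m_{q-1}$, let $\eta_m$ be the unique fixed point of $\tau_m$. The {\it cycle} of $m$ is the list $\eta_m,\tau_{m_0}\eta_m,\dots,\tau_{m_0\dots m_{q-2}}\eta_m$. It is {\it simple} if its $q$ entries are pairwise incongruent.
\end{definition}

Every cycle lies in $X$, since $\eta_m=\sum_{s\geq1}B^{-s}m_{(-s)\bmod q}$.

From now on $C=\{\theta_0,\dots,\theta_{p-1}\}\subset\br^d$ is fixed, with indices read in $\bz_p=\bz/p\bz$. We assume only that
\begin{equation}\label{eqC}
B\theta_{j+1}\equiv\theta_j,\qquad\theta_j\not\equiv\theta_{j'},\qquad(j,j'\in\bz_p,\ j\neq j'),
\end{equation}
the first condition being required for every $j$. Every simple cycle satisfies \eqref{eqC}.

\begin{definition}
Let $L:=C-\bz^d$, and let
$$\oc:=\{v\underline m\,|\,v,m\text{ finite words, and the cycle of }m\text{ lies in }L\}.$$
Since cycles lie in $X$, these are the words that end in a cycle contained in $(C-\bz^d)\cap X$, as in \cite{DJP09}.
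\end{definition}

\begin{definition}\label{defrc}
If $u\in\bz^d-\theta_j$, then $u+B\theta_{j+1}\in\bz^d$, and this vector is uniquely of the form $Bb+l$ with $b\in\bz^d$, $l\in\D$. Hence there is exactly one way to write
$$u=Bu'+l,\qquad(u'\in\bz^d-\theta_{j+1},\ l\in\D).$$
We set $\rc(u):=u'$. The cosets $\bz^d-\theta_j$ are disjoint, so $\rc$ is a well defined map of $\bz^d-C$ into itself.
\end{definition}

\subsection{The solenoid $\sa$}
For $x\in\br^d$, write $e^{2\pi ix}\in\bt^d$ for the coordinatewise exponential, and put $(e^{2\pi ix})^A:=e^{2\pi iBx}$. The {\it solenoid} and its shift are
$$\sa:=\{(z_n)_{n\in\bn}\,|\,z_n\in\bt^d,\ z_{n+1}^A=z_n\},\qquad\sigma_A(z_0,z_1,\dots):=(z_0^A,z_0,z_1,\dots).$$
The two descriptions from the introduction are the following maps into $\sa$:
\begin{align*}
\mathfrak d(x,\omega)&:=\big(e^{2\pi i\tau_{\omega_0\dots\omega_{n-1}}(x)}\big)_{n\in\bn},&&(x\in\br^d,\ \omega\in\Omega),\\
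\hat i_C(y,j)&:=\big(e^{2\pi i(B^{-n}y+\theta_{j+n})}\big)_{n\in\bn},&&(y\in\br^d,\ j\in\bz_p).
\end{align*}
The range of $\hat i_C$ is denoted by $\sa(C)$.

\section{Encodings of cyclic paths}\label{secenc}

We now compare the two maps. The question is which pairs $(k,j)\in\bz^d\times\bz_p$ and which words $\omega\in\Omega$ satisfy
\begin{equation}\label{eqmain}
\mathfrak d(x,\omega)=\hat i_C(x+k-\theta_j,j),\qquad(x\in\br^d).
\end{equation}
When $C$ is a simple cycle and $N$ in part (iv) is a multiple of $p$, the following is \cite[Theorem 6.15]{DJP09}. No tiling hypothesis is made.

\begin{theorem}\label{thmain}
Let $C$ be a simple cycle, or any set satisfying \eqref{eqC}.
\begin{enumerate}
\item Given $(k,j)\in\bz^d\times\bz_p$, exactly one word $\omega=\omega(k,j)\in\Omega$ satisfies \eqref{eqmain}, and this word belongs to $\oc$.
\item The digits of $\omega(k,j)$ are
\begin{equation}\label{eqenc}
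\omega_n=\rc^n(k-\theta_j)-B\rc^{n+1}(k-\theta_j),\qquad(n\in\bn).
\end{equation}
\item Given $\omega\in\oc$, exactly one pair $(k,j)=(k(\omega),j(\omega))$ satisfies \eqref{eqmain}.
\item Write $\omega\in\oc$ in any way as $\omega_0\dots\omega_{N-1}\underline m$. Then $j(\omega)$ is the unique $j\in\bz_p$ with $\eta_m\equiv\theta_{j+N}$, and
\begin{equation}\label{eqdec}
k(\omega)=\omega_0+B\omega_1+\dots+B^{N-1}\omega_{N-1}+\theta_{j(\omega)}-B^N\eta_m.
\end{equation}
\item The maps $(k,j)\mapsto\omega(k,j)$ and $\omega\mapsto(k(\omega),j(\omega))$ are mutually inverse bijections between $\bz^d\times\bz_p$ and $\oc$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $t\in\br^d$ and $\omega\in\Omega$, consider the orbit $t_n:=\tau_{\omega_0\dots\omega_{n-1}}(t)$. It is determined by $t_0=t$ and
\begin{equation}\label{eqrec}
-t_n=B(-t_{n+1})+\omega_n.
\end{equation}

{\it Step 1: the word.} Take $t=\theta_j-k$. Since $\tau_{\omega_0\dots\omega_{n-1}}(x)=B^{-n}(x-t)+t_n$, the term $B^{-n}(x-t)$ cancels from the $n$-th coordinates of the two sides of \eqref{eqmain}. So \eqref{eqmain}, for one $x$ or for all $x$, is equivalent to
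\begin{equation}\label{eqorbit}
t_n\equiv\theta_{j+n},\qquad(n\in\bn).
\end{equation}
This says precisely that each equation \eqref{eqrec} is the division of Definition \ref{defrc}. Hence exactly one word satisfies it, namely the word of remainders \eqref{eqenc}, and for this word $-t_n=\rc^n(-t)$.

{\it Step 2: the orbit is finite.} By \eqref{eqtau} and \eqref{eqsum}, the sequence $(t_n)$ is bounded. It lies in $L$, a finite union of cosets of $\bz^d$, so it takes only finitely many values. Choose $N$ and $q\geq1$ with $t_N=t_{N+q}$. By \eqref{eqenc}, $\omega$ repeats the block $\omega_N\dots\omega_{N+q-1}$ from position $N$ on. The cycle of this block is $t_N,\dots,t_{N+q-1}$, which lies in $L$. Thus $\omega(k,j)\in\oc$, and (i) and (ii) are proved.

{\it Step 3: decoding.} Write $\omega(k,j)=\omega_0\dots\omega_{N-1}\underline m$ in any way, with $m$ of length $q$. Then
$$t_{N+rq}-\eta_m=B^{-rq}(t_N-\eta_m)\longrightarrow0,\qquad(r\to\infty).$$
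The left side takes finitely many values, so it vanishes for some $r$. Therefore $t_N=\eta_m$. Now \eqref{eqorbit} gives $\eta_m\equiv\theta_{j+N}$, and \eqref{eqtau} gives \eqref{eqdec}. In particular, $\omega(k,j)$ determines $(k,j)$.

{\it Step 4: every word in $\oc$ occurs.} Let $\omega=v\underline m$, with the cycle of $m$ in $L$, and take $t:=\tau_v^{-1}(\eta_m)$. From the end of $v$ on, $t_n$ runs through that cycle. By \eqref{eqrec} and \eqref{eqC}, $t_{n+1}\equiv\theta_{h+1}$ implies $t_n\equiv\theta_h$. So the whole orbit lies in $L$, and the index of its coset increases by one at each step. This is \eqref{eqorbit}, for the pair $(k,j)$ with $t=\theta_j-k$. Hence $\omega=\omega(k,j)$, and with Step 3 this proves (iii), (iv) and (v).
\end{proof}

\subsection{Representations on the symbolic space}
The proof of the theorem is complete. We add the consequences drawn from it in \cite[Corollaries 6.16 and 6.18]{DJP09}, since they come from the same orbit. Define
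\begin{align*}
\alpha(y,j)&:=(By,j-1),&&(y\in\br^d,\ j\in\bz_p),\\
\rho(x,\omega)&:=(\tau_{\omega_0}x,\omega_1\omega_2\dots),&&(x\in\br^d,\ \omega\in\oc),\\
\Phi(x,\omega)&:=(x+k(\omega)-\theta_{j(\omega)},j(\omega)),&&(x\in\br^d,\ \omega\in\oc).
\end{align*}
Both $\br^d\times\bz_p$ and $X\times\oc$ carry the product of Lebesgue measure and counting measure. After a Fourier transform, the super-wavelet representation of $C$ acts on $L^2(\br^d\times\bz_p)$ by the unitary operators
$$\hat T_kf(y,j)=e^{2\pi ik\cdot(y+\theta_j)}f(y,j),\quad(k\in\bz^d),\qquad\hat Uf=\sqrt{|\det A|}\,f\circ\alpha.$$
By \eqref{eqC} they satisfy $\hat U\hat T_k\hat U^{-1}=\hat T_{Ak}$, so they represent the wavelet group $G_A=\bz^d[A^{-1}]\rtimes\bz$.

\begin{corollary}
The map $\hat i_C$ is a bijection onto $\sa(C)$, and
\begin{equation}\label{eqconj}
\hat i_C\circ\Phi=\mathfrak d,\qquad\Phi\circ\rho=\alpha^{-1}\circ\Phi,\qquad\sigma_A\circ\hat i_C=\hat i_C\circ\alpha.
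\end{equation}
Suppose in addition that $X$ tiles $\br^d$ by $\bz^d$ up to measure zero. Then the following hold modulo null sets.
\begin{enumerate}
\item $\Phi:X\times\oc\to\br^d\times\bz_p$ is a measure preserving bijection. Its inverse sends $(y,j)$ to $(x,\omega(k,j))$, where $y+\theta_j=x+k$ with $x\in X$, $k\in\bz^d$.
\item $\rho$ is invertible on $X\times\oc$, and we have a commutative diagram of bijections
$$\begin{CD}
X\times\oc@>\mathfrak d>>\sa(C)@<\hat i_C<<\br^d\times\bz_p\\
@VV\rho^{-1}V@VV\sigma_AV@VV\alpha V\\
X\times\oc@>\mathfrak d>>\sa(C)@<\hat i_C<<\br^d\times\bz_p.
\end{CD}$$
\item The unitary $f\mapsto f\circ\Phi$ carries $\hat T_k$ and $\hat U$ to the operators
$$\breve T_kg(x,\omega)=e^{2\pi ik\cdot x}g(x,\omega),\qquad\breve Ug=\sqrt{|\det A|}\,g\circ\rho^{-1}$$
on $L^2(X\times\oc)$. These therefore define an equivalent representation of $G_A$.
\end{enumerate}
\end{corollary}

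\begin{proof}
Suppose $\hat i_C(y,j)=\hat i_C(y',j')$, and put $x=y+\theta_j$. The zeroth coordinate gives $y'=x+k-\theta_{j'}$ for some $k\in\bz^d$. So $\omega(0,j)$ satisfies \eqref{eqmain} for the pair $(k,j')$ at this $x$, and hence at every $x$ by Step 1. By Theorem \ref{thmain}(iii), $(k,j')=(0,j)$. Thus $\hat i_C$ is injective.

The first identity in \eqref{eqconj} is \eqref{eqmain}, and the third is immediate from the definitions. For the second, let $\omega=\omega(k,j)$ and $t=\theta_j-k$, so that $\Phi(x,\omega)=(x-t,j)$. The shifted word satisfies \eqref{eqorbit} with $t_1$ and $j+1$ in place of $t$ and $j$. Hence
$$\Phi\rho(x,\omega)=(\tau_{\omega_0}x-t_1,j+1)=(B^{-1}(x-t),j+1)=\alpha^{-1}\Phi(x,\omega).$$

(i) The map $\Phi$ translates $X\times\{\omega(k,j)\}$ onto $(X+k-\theta_j)\times\{j\}$. By Theorem \ref{thmain}(v), the former sets partition $X\times\oc$. By hypothesis, the latter sets partition $\br^d\times\bz_p$ up to measure zero.

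(ii) Let $Y$ be the set of points of $\br^d\times\bz_p$ all of whose images under the powers $\alpha^n$, $n\in\bz$, have exactly one $\Phi$-preimage in $X\times\oc$. Then $Y$ is $\alpha$-invariant, and both $Y$ and its preimage have null complements. Since $\tau_l(X)\subset X$, \eqref{eqconj} shows that $\rho=\Phi^{-1}\alpha^{-1}\Phi$ on that preimage. The diagram follows.

(iii) If $\Phi(x,\omega)=(y,j)$, then $y+\theta_j\equiv x$, which gives the formula for $\breve T_k$. The formula for $\breve U$ follows from $\alpha\Phi=\Phi\rho^{-1}$.
\end{proof}

\subsection{Some examples}
We close with two examples on the line. In both, $A=2$ and $(\theta_0,\theta_1)=(\frac13,\frac23)$; only the digits change. The first is taken from \cite{DJP09}. The second is not covered by the theorem as stated there.

\begin{example}
Let $\D=\{0,1\}$ and $(k,j)=(15,0)$. Start at $t=\frac13-15$, and always choose the branch that stays in $L$:
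$$-\tfrac{44}3\xrightarrow{0}-\tfrac{22}3\xrightarrow{0}-\tfrac{11}3\xrightarrow{1}-\tfrac43\xrightarrow{0}-\tfrac23\xrightarrow{0}-\tfrac13\xrightarrow{1}\tfrac13\xrightarrow{1}\tfrac23\xrightarrow{0}\tfrac13.$$
So $\omega(15,0)=001001\underline{10}$. Conversely, \eqref{eqdec} with $N=6$ and $\eta_{10}=\frac13$ returns $k=4+32+\frac13-\frac{64}3=15$.
\end{example}

\begin{example}
Let $\D=\{0,3\}$, so that $X\subset[0,3]$. The six points of $L\cap[0,3]$ form one cycle:
$$\tfrac13\xrightarrow{3}\tfrac53\xrightarrow{3}\tfrac73\xrightarrow{3}\tfrac83\xrightarrow{0}\tfrac43\xrightarrow{0}\tfrac23\xrightarrow{0}\tfrac13.$$
Thus $L$ contains no simple cycle. Still \eqref{eqC} holds, and Theorem \ref{thmain} gives a bijection between $\bz\times\bz_2$ and the words that end in $\underline{333000}$.
\end{example}

\end{document}
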